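\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\HH{\mathbb{H}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gb{\mathfrak{b}}
\newcommand\gq{\mathfrak{q}}
\newcommand\Nm{\mathrm{N}}
\newcommand\cm{\mathrm{cm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
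\DeclareMathOperator{\disc}{disc}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A Mass Formula for Brauer Classes]{A Mass Formula for the Brauer Classes of Modular Endomorphism Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the sum of the corestricted Brauer classes of the endomorphism algebras of the non-CM newforms of a given weight and type, without using their Fourier coefficients. For two families of levels $p$ and $p^2$ the sum is a Hilbert symbol of special values of Hecke $L$-functions of $\Q(\sqrt{-p})$. We also show that every odd prime ramifies in the endomorphism algebras of infinitely many modular abelian varieties with good reduction at that prime.
\end{abstract}
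\maketitle

\section{Introduction}

Let $f$ be a newform of weight $k\geq 2$ without complex multiplication, and let $X_f$ be the algebra of endomorphisms over $\Qbar$ of its motive. By work of Ribet \cite{Ribet80}, Momose \cite{Momose}, Brown and Ghate \cite{BrG}, and Ghate, Gonz\'alez-Jim\'enez and Quer \cite{GGQ}, this algebra is central simple over a totally real field $F$, and its Brauer class has order at most $2$. Ribet raised the question of whether the class can be found by pure thought.

Much is now known one place at a time. Quer \cite{Quer} wrote the class as a product of symbols, and in \cite{GGQ} its ramification at the good places was tied to the parity of the slopes of $f$. Banerjee and Ghate \cite{BaG}, Bhattacharya and Ghate \cite{BhG}, and Banerjee and Mandal \cite{BM} extended this to the remaining places. These results take Fourier coefficients of $f$ as their input, so they do not predict which primes will occur. For instance the tables of \cite{GGQ} contain a form of weight $3$ and level $19$ whose algebra ramifies at $13$, a prime with no visible relation to the weight or the level.

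In this paper we show that such primes come from special values of $L$-functions. Our main result is a mass formula. It expresses the sum of the corestricted Brauer classes of the non-CM forms of a given weight and type in terms of three elementary determinants and a term involving only CM forms. In the basic cases everything can be evaluated in closed form, at all primes including $2$ and $3$. The prime $13$ above is then a value of $E_4-E_2^{*2}$ at $(1+\sqrt{-19})/2$. In the same way we find a modular abelian variety of level $163^2$ whose endomorphism algebra ramifies above $181$, without computing any non-CM form.

The formula gives a sum over Galois orbits. It isolates an individual class only in special situations, for example when there is a single orbit and $F=\Q$. We therefore do not obtain a complete answer to Ribet's question.

The proof realizes the Brauer classes as discriminants of Hermitian forms on parabolic cohomology. The determinant of the whole cohomology can be computed from the generators of $\SL_2(\Z)$, and that of its CM part by the Rankin--Selberg method. The closest earlier work is that of Hida \cite{Hida81,Hida82}, who related discriminants of cup products to adjoint $L$-values and to congruences, in particular between CM and non-CM forms. We also use Hecke's theta series for $\SL_2(\F_p)$ \cite{Hecke} and Wall's form of an isometry \cite{Wall}. The formula for the cup product in Section~\ref{det} is classical in various guises \cite{Meyer,Haberland,DW}.

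We end with tables for the fields of class number one.

\section{Statement of results}\label{statements}

For a non-CM newform $f$ let $F=F_f$ be the centre of $X_f$. An automorphism of $\C$ fixes $F$ exactly when it takes $f$ to a twist of $f$. The field $F$ and the class $[X_f]\in\Br(F)$ are unchanged by twisting. The real places ramify in $X_f$ if $k$ is odd and split if $k$ is even \cite[Theorem 3.1]{Momose}. The invariant of $\Cor_{F/\Q}[X_f]$ at a prime $\ell$ is the sum of the invariants of $X_f$ above $\ell$. We write $(a,b)$ for the class of a quaternion algebra, and $(L/L^+,x)$ for the class of the cyclic algebra attached to a quadratic extension $L/L^+$ and to $x\in L^{+\times}$.

We begin with the closed formula. Let $p>3$ be a prime with $p\equiv3\bmod4$. Let $K=\Q(\sqrt{-p})$, let $\chi$ be its quadratic character, and let $h$ be its class number, which is odd. Define a set of newforms $\cS=\cS_k(p)$ as follows.
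\begin{itemize}
\item If $k$ is odd, $\cS$ consists of all newforms of weight $k$, level $p$ and nebentypus $\chi$.
\item If $k$ is even, $\cS$ consists of the newforms of weight $k$, level $p^2$ and trivial nebentypus whose local component at $p$ is supercuspidal and isomorphic to its twist by $\chi$.
\end{itemize}
The non-CM forms in $\cS$ fall into pairs under twisting by $\chi$. Let $r$ be the number of pairs.

There are $h$ Hecke characters $\psi$ of $K$ with
\begin{equation}
\psi((\alpha))=\chi(\alpha\bmod\sqrt{-p})^{k-1}\,\alpha^{k-1}
\end{equation}
for $\alpha$ prime to $p$. We take each $\psi$ to be primitive, and write $\psi^2$ for the primitive (unramified) character attached to its square. Choose a real primitive Dirichlet character $\xi$, of conductor $t$ prime to $p$, such that $L(\psi\xi,k-1)\neq0$ for all $\psi$. For $k\geq3$ we take $\xi=1$, which is allowed since $k-1$ lies on or beyond the edge of the critical strip. For $k=2$ such a $\xi$ exists by \cite{FH}, because the $\psi$ are conjugate \cite{Gross} and vanishing is invariant under conjugation \cite{Shimura}. Set
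\begin{equation}\label{Lambda}
\Lambda=\prod_\psi\Big(\frac{\pi}{\sqrt p}\Big)^{k-2}\frac{L(\psi^2,k)}{t\,|L(\psi\xi,k-1)|^2},
\qquad
c_k=\begin{cases}k-1&\text{if $k$ is even},\\ (k-1)\,2^{(k-1)/2}\,3^{\lfloor k/3\rfloor}&\text{if $k$ is odd}.\end{cases}
\end{equation}

\begin{thm}\label{closed}
Let $k\geq2$. Then $\Lambda$ is a positive rational number, and
\begin{equation}
\sum_f\Cor_{F_f/\Q}[X_f]=\big((-1)^{kr}c_k\Lambda,\,-p\big)\quad\text{in }\Br(\Q),
\end{equation}
where $f$ runs through the Galois orbits of non-CM forms in $\cS$.
\end{thm}

\begin{cor}
Let $\ell$ be inert in $K$. The total number of places above $\ell$ that ramify in these algebras $X_f$ has the parity of the $\ell$-adic valuation of $c_k\Lambda$. In particular, if the valuation is odd then some $X_f$ ramifies above $\ell$.
\end{cor}

Theorem~\ref{closed} is a case of a formula valid at every level. Let $L\subset\C$ be a CM field with real subfield $L^+$. Let $\sigma$ be a finite-dimensional representation of $\SL_2(\Z/N)$ over $L$ with $\sigma(-1)=(-1)^k$. If $k=2$ assume that $\sigma$ has no invariants. Fix a totally positive invariant Hermitian form $B_\sigma$ on $\sigma$. Put $n=k-2$, and give $V=\Sym^n\Q^2$ the pairing with $\langle x^n,y^n\rangle=\det(x,y)^n$. Then $\Gamma=\PSL_2(\Z)$ acts on $W=V\otimes\sigma$ and preserves the $(-1)^k$-Hermitian form $B=\langle\,,\rangle\otimes B_\sigma$.

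For an isometry $g$ of $W$ put $W_g=(1-g)W$. The \emph{Wall form} of $g$ is the non-degenerate sesquilinear form on $W_g$ given by
\begin{equation}
w_g\big((1-g)x,y\big)=B(x,y).
\end{equation}
Let $d(g)\in L^\times$ be its determinant. Like all our determinants of forms, it is defined up to norms from $L$ to $L^+$.

The space $H=H^1_{\mathrm{par}}(\Gamma,W)$ carries a cup product $\Phi$. It is an orthogonal sum $H^{\cm}\oplus H'$ of a CM part and a non-CM part (see Section~\ref{brauer}). Let $\Delta$ be the determinant of $\Phi$ on $H^{\cm}$. Thus $\Delta=1$ if no CM form occurs, and in general $\Delta$ is a Gram determinant of theta series divided by the squared absolute value of a determinant of their periods.

Let $S_k(\sigma)$ be the space of cusp forms of weight $k$ for $\SL_2(\Z)$ with values in $\sigma\otimes_L\C$. For non-CM $f$ let $m(f,\sigma)$ be the dimension of the part of $S_k(\sigma)$ that belongs to the twists of $f$. Let $r$ be the dimension of the whole non-CM part of $S_k(\sigma)$. Finally let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

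\begin{thm}\label{general}
For one choice of sign, $\mu=\pm\, d(S)\,d(ST)\,d(T^{-1})/\Delta$ is a totally positive element of $L^+$. We have
\begin{equation}\label{mass}
\sum_f m(f,\sigma)\,\Cor_{F_fL^+/L^+}\big[X_f\otimes_{F_f}F_fL^+\big]=\big(L/L^+,\,(-1)^{kr}\mu\big),
\end{equation}
where $f$ runs through the non-CM newforms of weight $k$, up to twisting and the action of $\Aut(\C/L^+)$.
\end{thm}

Coleman's conjecture predicts that only finitely many quaternion algebras act on modular abelian varieties of a given dimension (see \cite{Rotger}). When the dimension is free, Theorem~\ref{general} shows that no odd prime is excluded.

\begin{thm}\label{every}
Let $\ell$ be an odd prime and let $k\geq2$ be even. There are infinitely many non-CM newforms $f$ of weight $k$ and level prime to $\ell$, no two of them twists of each other, such that $X_f$ ramifies at a place above $\ell$.
\end{thm}

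The quadratic nebentypus in Theorem~\ref{closed} is essential. In square-free level it is the only obstacle to an elementary formula for each individual class, as the following simple complement shows.

\begin{prop}\label{squarefree}
Let $f$ be a non-CM newform of square-free level and nebentypus $\epsilon=\prod\epsilon_p$. Assume that no $\epsilon_p$ has order $2$. Then $F$ contains each $\Q(\epsilon_p)^+$, and
\begin{equation}
[X_f]=\sum_{\epsilon_p\neq1}\big(\Q(\epsilon_p)/\Q(\epsilon_p)^+,\,\epsilon_p(-1)\big)\otimes F.
\end{equation}
\end{prop}

\section{Brauer Classes as Discriminants}\label{brauer}

In this section we identify the left side of (\ref{mass}) with the discriminant of $H'$. Replacing $N$ by a multiple we may assume that $N\geq3$. Let $G=\SL_2(\Z/N)$ and $\HH=H^1_{\mathrm{par}}(\Gamma(N),V)$. The cup product on $\HH$ is non-degenerate, $G$-invariant and $(-1)^{k-1}$-symmetric. We have $H=(\HH\otimes\sigma)^G$, and the Eichler--Shimura isomorphism gives
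\begin{equation}\label{ES}
H\otimes_L\C=S_k(\sigma)\oplus\overline{S_k(\bar\sigma)}.
\end{equation}

Finitely many newforms occur in $\HH$. Let $M$ be a multiple of $N^2$ that is divisible by the conductor of every character twisting one of the non-CM ones into another. If $N$ is a prime we take $M$ to be a power of $N$. Let $\T\subset\End(\HH)$ be the $\Q$-algebra generated by the Hecke operators $T_q$ for primes $q\equiv1\bmod M$. These are self-adjoint and commute with $G$. Put $\cG=\Gal(\Qbar/\Q(\mu_M))$.

The Galois representation $\rho_f$ stays absolutely irreducible on every open subgroup if and only if $f$ is non-CM \cite{Ribet77}. By Chebotarev's theorem, a non-CM form and another newform occurring in $\HH$ therefore have the same eigenvalues on $\T$ exactly when they are twists of each other. Hence
\begin{equation}
\T=\T^{\cm}\times\prod_fF_f,\qquad \HH=\HH^{\cm}\oplus\bigoplus_f\HH_f,
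\end{equation}
where $f$ runs through the non-CM forms occurring in $\HH$, up to twisting and conjugation. This defines $H^{\cm}$ and $H'$. The number $m(f,\sigma)$ is the dimension of the $f$-eigenspace of $\T$ in $S_k(\sigma)$.

\begin{lemma}\label{action}
Let $v$ be a finite place of $F=F_f$. A quaternion algebra $D_v$ over $F_v$, Brauer equivalent to $X_f\otimes_FF_v$, acts on $\HH_f\otimes_FF_v$ and commutes with $G$. The adjoint for the cup product induces the canonical involution of $D_v$.
\end{lemma}

\begin{proof}
Let $v$ lie over $\ell$. By Deligne \cite{Deligne}, $\cG$ acts on $\HH\otimes\Q_\ell$ and commutes with $G$ and $\T$. Over $\bar F_v$ the module $\HH_f\otimes_FF_v$ is a sum of copies of $\rho_f|_{\cG}$. So the $F_v$-algebra $D_v$ generated by $\cG$ is a quaternion algebra. It is the quotient of $F_v[\cG]$ by the kernel of $\rho_f$, and it is already generated by any open subgroup of $\cG$.

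The same algebra acts on the $v$-adic realization of the motive of $f$. Its commutant there is $X_f\otimes_FF_v$, by \cite[Theorem 2.1 and \S3]{GGQ}. This gives the Brauer equivalence. Finally $g\in\cG$ multiplies the cup product by $\det\rho_f(g)$. So its adjoint is $\det\rho_f(g)\,g^{-1}=\mathrm{Trd}(g)-g$.
\end{proof}

\begin{lemma}\label{balance}
For non-CM $f$, the $f$-eigenspaces of $\T$ in the two summands of (\ref{ES}) have the same dimension.
\end{lemma}

\begin{proof}
By \cite[Theorem 15]{Serre} there is a prime $q\equiv-1\bmod M$ with $a_q(f)\neq0$. The double coset of $\diag(1,-q)$ acts on $\HH$. It commutes with $\T$, and also with $G$ since the matrix is congruent to $1$ modulo $N$. It is the composite of $T_q$ with the map induced by $z\mapsto-\bar z$. So it is invertible on $\HH_f$ and exchanges holomorphic and antiholomorphic classes.
\end{proof}

For $\varepsilon=\pm1$, the \emph{discriminant} of an $\varepsilon$-Hermitian form of rank $2m$ is $(-\varepsilon)^m$ times its determinant. Its class modulo norms does not change if the form is rescaled to another Hermitian or skew-Hermitian form.

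\begin{lemma}\label{local}
Let $k_0$ be a finite extension of $\Q_\ell$, let $k_1/k_0$ be a quadratic \'etale algebra, and let $D$ be a quaternion algebra over $k_0$. Let $P$ be a non-degenerate $\varepsilon$-Hermitian space of rank $2m$ over $k_1$. Suppose $D$ acts $k_1$-linearly on $P$, with the canonical involution as adjoint. Then $(k_1/k_0,\disc P)=m[D]$.
\end{lemma}

\begin{proof}
If $k_1$ is split then $D$ acts on $k_0^{2m}$, so both sides vanish. Otherwise $k_1$ splits $D$, and we may assume that $\varepsilon=1$. Write $D\otimes k_1=\End(P_0)$. The involution is adjoint to a Hermitian form on the plane $P_0$, whose special unitary group is the norm one group of $D$. So $P_0$ is isotropic exactly when $D$ is split, that is, $(k_1/k_0,\disc P_0)=[D]$. By Morita equivalence $P=P_0\otimes P_1$ for a Hermitian space $P_1$ of rank $m$. Hence $\disc P=(\disc P_0)^m$ up to a norm.
\end{proof}

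\begin{prop}\label{discriminant}
The space $H'$ has dimension $2r$ and totally positive determinant. The left side of (\ref{mass}) equals $(L/L^+,(-1)^{kr}\det H')$.
\end{prop}

\begin{proof}
Decompose $H'$ according to the factors of $\T\otimes L^+$. The factor $F'=F_fL^+$ gives a space $H_f$ over $F'L$, of dimension $2m$ with $m=m(f,\sigma)$ by Lemma~\ref{balance}. Since $\T$ is self-adjoint, $\Phi=\Tr_{F'L/L}\circ\Phi_f$ on $H_f$ for a $(-1)^{k-1}$-Hermitian form $\Phi_f$. We claim that
\begin{equation}\label{oneform}
(F'L/F',\disc\Phi_f)=m\,[X_f\otimes_{F_f} F'].
\end{equation}
At the finite places this follows from Lemmas~\ref{action} and \ref{local}. At a real place the form is the orthogonal sum of its holomorphic and antiholomorphic parts, each of dimension $m$. On the first it is $-(2i)^{k-1}$ times a positive form, by (\ref{norm}) below. On the second the constant is replaced by its complex conjugate. So $\det\Phi_f>0$ and $\disc\Phi_f$ has sign $(-1)^{km}$, as required.

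As $\Phi_f$ has even rank, the determinant of its trace form is $\Nm_{F'/L^+}(\det\Phi_f)$ up to a square in $L^+$. Apply $\Cor_{F'/L^+}$ to (\ref{oneform}), use the projection formula, and sum over $f$.
\end{proof}

We shall recognize the forms in $S_k(\sigma)$ by their local components. Let $\pi$ run through the automorphic representations attached to newforms of weight $k$, and let $K(N)$ be the adelic principal congruence subgroup. The representation $\bigoplus_\pi\pi^{K(N)}$ of $\GL_2(\Z/N)$ is induced from the $G$-module $S_k(\Gamma(N))$. So if $\tau$ is a representation of $\GL_2(\Z/N)$ with self-dual restriction to $G$, Frobenius reciprocity gives an isomorphism of $\T$-modules
\begin{equation}\label{frob}
S_k(\tau|_G)\cong\bigoplus_\pi\Hom(\tau,\pi^{K(N)}).
\end{equation}

\section{The Determinant of the Cup Product}\label{det}

We now compute $\det H$ and finish the proof of Theorem~\ref{general}. Write $a\approx b$ if $a/b$ is a norm from $L$ to $L^+$ up to sign. Put $\varepsilon=(-1)^k$. Expanding the definition gives
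\begin{equation}\label{wallsym}
w_g(x,y)+\varepsilon\,\overline{w_g(y,x)}=B(x,y)\qquad(x,y\in W_g).
\end{equation}

Let $g_1,g_2,g_3$ be isometries of $W$ with $g_1g_2g_3=1$. On $Z=\bigoplus_iW_{g_i}$ define
\begin{equation}\label{Phi}
\Psi(x,y)=\sum_iw_{g_i}(x_i,y_i)+\sum_{j>i}B(x_j,y_i),\qquad \Sigma x=x_1+x_2+x_3 .
\end{equation}
Consider the cocycles $c$ of the group $\langle g_1,g_2,g_3\mid g_1g_2g_3\rangle$ with $c(g_i)\in W_{g_i}$ for each $i$. We identify them with the elements of $Z_0=\ker\Sigma$ by the rule
\begin{equation}\label{coords}
x_3=c(g_3),\qquad x_2+x_3=c(g_2g_3),\qquad x_1=-c(g_2g_3).
\end{equation}
Equivalently, $c(g_i)=x_i+(1-g_i)\sum_{j>i}x_j$. Let $Z_1\subset Z_0$ be the space of coboundaries.

\begin{lemma}\label{triple}
Suppose the $g_i$ have no common non-zero fixed vector. Then $\Psi$ induces a form on $Z_0/Z_1$, with determinant $\approx d(g_1)d(g_2)d(g_3)$.
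\end{lemma}

\begin{proof}
The form $\Psi$ is block triangular, so its determinant on $Z$ is $\prod d(g_i)$. By (\ref{wallsym}),
\begin{equation}\label{Phisym}
\Psi(x,y)+\varepsilon\,\overline{\Psi(y,x)}=B(\Sigma x,\Sigma y).
\end{equation}
For $u\in W$ put $u_3=u$, $u_2=g_3u$ and $u_1=g_2g_3u$. The coboundary $b(u)$ of $u$ has coordinates $x_i=(g_i-1)u_i$, and $\sum_{j>i}x_j=u_i-u$. Hence $\Psi(b(u),y)=-B(u,\Sigma y)$. Then (\ref{Phisym}) gives $\Psi(y,b(u))=B(\Sigma y,u)$.

By hypothesis $b$ is injective and, dually, $\Sigma$ is surjective. In a basis adapted to $Z_1\subset Z_0\subset Z$ the matrix of $\Psi$ is therefore block anti-triangular. Its middle block is the form on $Z_0/Z_1$ and its corner blocks are $\pm B$. The lemma follows since $(\det B)^2\approx1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $(g_1,g_2,g_3)=(S,ST,T^{-1})$. Then $Z_0/Z_1=H$, and $W^\Gamma=0$ by our assumptions. We check that $\Psi$ is the cup product.

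By (\ref{ES}) classes in $H\otimes_L\C$ are represented by equivariant closed $W\otimes_L\C$-valued $1$-forms on the upper half plane that decay rapidly at the cusps. For two such forms, $\Phi(\omega,\omega')$ is the integral of $B(\omega,\omega')$ over a fundamental domain. Put $I(z)=\int_\infty^z\omega$. The cocycle of $\omega$ is $c(g)=I(g\infty)$, and $I(gz)=gI(z)+c(g)$. Let $x$ and $x'$ be the coordinates of the cocycles of $\omega$ and $\omega'$. Then $x_3=x_3'=0$.

We use the fundamental triangle with vertices $\infty$, $e^{2\pi i/3}$, $0$. Its boundary is $\sum_{j=1}^2(\gamma_j-g_j\gamma_j)$, where $\gamma_1$ runs from $0$ to $i$ and $\gamma_2$ from $\infty$ to $e^{2\pi i/3}$. Put $y_j=\int_{\gamma_j}\omega'$, so that $x_j'=(1-g_j)y_j$. By Stokes' theorem $\Phi(\omega,\omega')$ is the integral of $B(I,\omega')$ over the boundary. The $j$-th pair of sides contributes
\begin{equation*}
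-B\big(c(g_j),g_jy_j\big)=w_{g_j}\big(c(g_j),x_j'\big)=w_{g_j}(x_j,x_j')+\sum_{l>j}B(x_l,x_j').
\end{equation*}
So $\Phi=\Psi$. Lemma~\ref{triple} now gives $\Delta\cdot\det H'\approx d(S)d(ST)d(T^{-1})$, and the theorem follows from Proposition~\ref{discriminant}.
\end{proof}

We record that a holomorphic form $\Theta\in S_k(\sigma)$ corresponds to $\omega=(ze_1+e_2)^n\otimes\Theta(z)\,dz$, where $e_1,e_2$ is the standard basis of $\Q^2$. Directly from the definition of $\Phi$ as an integral,
\begin{equation}\label{norm}
\Phi(\omega,\omega)=-(2i)^{k-1}\|\Theta\|^2,\qquad \|\Theta\|^2=\int B_\sigma(\Theta,\Theta)\,y^{k-2}\,dx\,dy .
\end{equation}

In even weight the two elliptic terms are usually harmless.

\begin{lemma}\label{elliptic}
Suppose that $k$ is even and that $\sigma$ factors through a product of groups $\PSL_2(\F_p)$ with $p>3$. Then $d(S)$ and $d(ST)$ are each $\approx$ a square.
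\end{lemma}

\begin{proof}
After a twist by $\det^{-n/2}$, the group $\PGL_2(\Q)$ acts on $V$ by isometries. So $\PGL_2(\Q)\times\prod\PSL_2(\F_p)$ acts on $W$ by isometries. In each factor $S$ lies in a Klein four group whose other two involutions are conjugate, and $ST$ is inverted by an involution. Hence each of $g=S$ and $g=ST$ is a product $s's''$ of two conjugate involutions that generate a finite dihedral group.

Apply Lemma~\ref{triple} to $(g,s'',s')$, acting on the orthogonal complement of the fixed vectors. Here $Z_0/Z_1$ is the first cohomology of the dihedral group, so it vanishes. Thus $d(g)d(s')^2\approx1$.
\end{proof}

\section{Ramification and $L$-values}\label{Lvalues}

In this section we prove Theorem~\ref{closed}. We take $N=p$ and $L=K$. Put $e(z)=e^{2\pi iz}$, $\zeta=e(1/p)$ and $\sqrt{-p}=i\sqrt p$.

Let $\sigma_\C$ be the space of functions $\phi:\F_p\to\C$ with $\phi(-x)=(-1)^{k-1}\phi(x)$. It is one of the two irreducible halves of the Weil representation of $\SL_2(\F_p)$, given by
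\begin{equation}\label{weil}
(T\phi)(x)=\zeta^{x^2}\phi(x),\qquad (S\phi)(x)=\frac1{\sqrt{-p}}\sum_y\zeta^{-2xy}\phi(y).
\end{equation}
Its dimension is the odd number $(p-1)/2$ if $k$ is even, and the even number $(p+1)/2$ if $k$ is odd.

Let $\sigma$ consist of the $\Q(\zeta)$-valued $\phi$ such that, for each non-zero square $a$, the automorphism $\zeta\mapsto\zeta^{a^2}$ takes $\phi(x)$ to $\phi(ax)$. By (\ref{weil}) this is an invariant $K$-structure on $\sigma_\C$. We use the invariant form
\begin{equation}\label{Bsigma}
B_\sigma(\phi,\phi')=\tfrac12\sum_x\phi(x)\overline{\phi'(x)}
=\tfrac12\phi(0)\overline{\phi'(0)}+\Tr_{\Q(\zeta)/K}\big(\phi(1)\overline{\phi'(1)}\big).
\end{equation}
The trace form has determinant a unit away from $p$. The first term is present only for odd $k$. In that case the $T$-invariants of $\sigma$ are spanned by the characteristic function $\delta$ of $0$. For even $k$ there are no $T$-invariants.

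\begin{lemma}\label{family}
We have $\dim H^{\cm}=h$, and the left side of (\ref{mass}) is the sum in Theorem~\ref{closed}. The two definitions of $r$ agree.
\end{lemma}

\begin{proof}
The representation $\sigma\oplus\bar\sigma$ is the restriction of an irreducible representation $\tau$ of $\GL_2(\F_p)$. For odd $k$ we take $\tau$ to be induced from $1\otimes\chi$. For even $k$ we take the cuspidal representation attached to a character of order $4$ of $\F_{p^2}^\times$. The $\pi$ for which $\pi^{K(p)}$ contains $\tau$ are those attached to the forms in $\cS$, and they contain it once. By (\ref{ES}) and (\ref{frob}), each form in $\cS$ contributes one dimension to $H$.

Comparing levels and nebentypus characters shows that the CM forms in $\cS$ are the $h$ theta series $\theta_\psi=\sum\psi(\ga)e(\Nm\ga\, z)$. It also shows that the only twists of $f\in\cS$ lying in $\cS$ are those by $1$ and $\chi$. So $m(f,\sigma)=1$ for non-CM $f\in\cS$, by Lemma~\ref{balance}. If the twist of $f$ by $\chi$ is conjugate to $f$, then $f$ is counted once in both sums. If not, $f$ has no inner twist and $[X_f]=0$.
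\end{proof}

Fix a prime $\ell$ inert in $K$, and let $v:K^\times\to\Z/2$ be the $\ell$-adic valuation modulo $2$. It vanishes on norms, on $-1$ and on $\sqrt{-p}$. We compute $v$ on the four terms of Theorem~\ref{general}.

\begin{prop}\label{CM}
The number $\Lambda$ is positive and rational, and $v(\Delta)=v\big(2^k(k-1)!\,\Lambda\big)$.
\end{prop}

\begin{proof}
We first write down a basis of $H^{\cm}\otimes_K\C$. Let $\gb$ be an ideal prime to $p$, and write $\Nm\gb\equiv b^2\bmod p$ with $b$ a square. By Poisson summation the function
\begin{equation*}
x\longmapsto\sum_{\alpha\in\gb,\ \alpha\equiv bx\ (\sqrt{-p})}\alpha^{k-1}\,e\Big(\frac{\Nm\alpha\; z}{p\,\Nm\gb}\Big)
\end{equation*}
lies in $S_k(\sigma)$. Multiply by $\psi(\gb)^{-1}$ and sum over the ideal classes to get $\Theta_\psi$. Write $\theta_\psi=\sum a_je(jz)$. Then for $x$ a non-zero square,
\begin{equation}\label{components}
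\Theta_\psi(x)=\sum_{j\equiv x^2\,(p)}a_j\,e(jz/p),\qquad\Theta_\psi(0)=2\sum_{p\mid j}a_j\,e(jz/p).
\end{equation}
For even $k$ the second sum is zero. Let $\omega_\psi$ be the corresponding class. It is an eigenvector for $\T$ with the eigenvalues of $\theta_\psi$.

The algebra $\T$ separates the $\psi$. Indeed, suppose $q=\gq\bar\gq\equiv1\bmod M$ and $a_q$ is the same for $\psi$ and $\psi'$. Then $\psi'(\gq)$ is $\psi(\gq)$ or $\psi(\bar\gq)$, and the second case is excluded by factorization into ideals. Such $\gq$ lie in every ideal class, because $K(\mu_M)/K$ is totally ramified at $p$. So the $\omega_\psi$ form an orthogonal basis of $H^{\cm}\otimes_K\C$.

Choose representatives $\ga_1,\dots,\ga_h$ for the ideal classes, prime to $p$. The image of $\T\otimes K$ in $\prod_\psi\C$ has dimension $h$ over $K$. It lies in the $K$-span of the $h$ vectors $(\psi(\ga_j))_\psi$, so it equals this span. Let $t_j\in\T\otimes K$ act on $\omega_\psi$ by $\psi(\ga_j)$. If $\nu:H\to K$ is linear and all $\nu(\omega_\psi)$ are non-zero, then the $\nu\circ t_j$ form a basis of the dual of $H^{\cm}$. By the orthogonality of characters, $|\det(\psi(\ga_j))|^2=h^h\prod\Nm\ga_j^{k-1}$. Computing in the dual basis, we obtain
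\begin{equation}\label{gram}
\Delta=h^{-h}\prod_j\Nm\ga_j^{1-k}\cdot\prod_\psi\frac{\Phi(\omega_\psi,\omega_\psi)}{|\nu(\omega_\psi)|^2}.
\end{equation}

Next we construct $\nu$. Let $\nu_0(\phi)=\Tr_{\Q(\zeta)/K}\phi(1)$, which is the sum of $\phi(x)$ over the non-zero squares $x$. By (\ref{components}), $\nu_0(\Theta_\psi)=\sum_{p\nmid j}a_je(jz/p)$. Represent a class in $H$ by a cocycle $c$ with $c(T)=0$. This is unique up to the coboundary of an element of $W^T$. The space $W^T$ is zero for even $k$ and is spanned by $e_1^n\otimes\delta$ for odd $k$.

If $k\geq3$, let $\nu(c)$ be the value of $\nu_0$ on the coefficient of $e_1^n$ in $c(S)$. This is well defined, since $Se_1^n=e_2^n$ and $\nu_0(\delta)=0$. If $k=2$, let $\nu(c)=\sum_{a\bmod t}\xi(a)\nu_0(c(\gamma_a))$, where $\gamma_a\infty=pa/t$. In both cases the Mellin transform gives
\begin{equation}\label{period}
|\nu(\omega_\psi)|^2=(\kappa\, n!)^2\Big(\frac p{2\pi}\Big)^{2k-2}t\,|L(\psi\xi,k-1)|^2 .
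\end{equation}
Here $\kappa\in\Q^\times$ accounts for the missing Euler factor at $p$. It is $1$ for even $k$ and $1-(-p)^{(1-k)/2}$ for odd $k$.

It remains to compute the Petersson norm. Put $b_j=|a_j|^2$ if $p\nmid j$ and $b_j=2|a_j|^2$ if $p\mid j$. Unfolding against the real analytic Eisenstein series of level one, whose residue is $3/\pi$, gives
\begin{equation*}
\|\Theta_\psi\|^2=\frac\pi3\,(k-1)!\,\Big(\frac p{4\pi}\Big)^k\Res_{s=1}\sum_j\frac{b_j}{j^{s+k-1}} .
\end{equation*}
The Dirichlet series is $\zeta_K(s)L(\psi^2,s+k-1)/\zeta_\Q(2s)$. Away from $p$ this is Rankin's identity. At $p$ both sides have the Euler factor $1$ if $k$ is even, and $(1+p^{-s})/(1-p^{-s})$ if $k$ is odd. Since $\zeta_K$ has residue $\pi h/\sqrt p$,
\begin{equation}\label{petersson}
\|\Theta_\psi\|^2=\frac{2h\,(k-1)!}{\sqrt p}\Big(\frac p{4\pi}\Big)^kL(\psi^2,k).
\end{equation}
In particular $\Lambda>0$. Substituting (\ref{norm}), (\ref{period}) and (\ref{petersson}) in (\ref{gram}), we find
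\begin{equation*}
\Delta=\pm\prod_j\Nm\ga_j^{1-k}\cdot\bigg(\frac{2^k(k-1)!}{(2\kappa\, n!)^2\,\sqrt{-p}^{\,k-1}}\bigg)^h\Lambda .
\end{equation*}
As $\Delta\in K$, the real number $\Lambda$ is rational. The formula for $v(\Delta)$ follows because $h$ is odd and $v(\Nm\ga_j)=0$.
\end{proof}

\begin{prop}\label{terms}
If $k$ is even then $v(d(S))=v(d(ST))=0$ and $v(d(T^{-1}))=v(n!)$. If $k$ is odd then
\begin{equation*}
v(d(S))=v(2^{(k-1)/2}),\qquad v(d(ST))=v(3^{\lfloor k/3\rfloor}),\qquad v(d(T^{-1}))=v(2\cdot n!).
\end{equation*}
\end{prop}

\begin{proof}
Put $f_j=e_1^{n-j}e_2^j$. Then $\langle f_j,f_{n-j}\rangle=\pm\binom nj^{-1}$ and the other pairings vanish. So up to sign and squares $\det V$ is $n!$ if $n$ is even and $1$ if $n$ is odd. We repeatedly use that a tensor product of forms of dimensions $m_1,m_2$ and determinants $d_1,d_2$ has determinant $d_1^{m_2}d_2^{m_1}$.

Suppose $k$ is even. Lemma~\ref{elliptic} deals with $S$ and $ST$. The eigenvalues of $T$ on $W$ are primitive $p$-th roots of unity. So $d(T^{-1})=\det B/\det(1-T^{-1})$, and the denominator is an $\ell$-adic unit. Since $\dim\sigma$ is odd and $v(\det B_\sigma)=0$, we get $v(d(T^{-1}))=v(n!)$.

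From now on $k$ is odd. Then $V$ is symplectic, $\dim\sigma$ is even, and $v(\det B_\sigma)=v(2)$.

Consider first $T^{-1}$. The trace form part of (\ref{Bsigma}) contributes nothing to $v$, by the argument just given. On $V\otimes\delta$ the form $B$ is $\frac12\langle\,,\rangle$. The vectors $(1-T^{-1})f_j=jf_{j-1}+\cdots$ for $1\leq j\leq n$ form a basis of the span of $f_0,\dots,f_{n-1}$, and the change of basis has determinant $n!$. Hence the Wall form has determinant $\pm2^{-n}(n!)^{-1}\prod_j\binom nj^{-1}$. As $n$ is odd, the product is a square and the valuation is $v(2\cdot n!)$.

Next consider $S$. Let $V_0$ be the span of the $f_j$ with $j<n/2$. It is totally isotropic and $V=V_0\oplus SV_0$. So $1-S$ identifies $V_0\otimes\sigma$ with $W_S$, and the Wall form becomes $-B(x,Sy)$. This is the tensor product of a form on $V_0$ with the form $B_\sigma(\phi,S\phi')$ on $\sigma$. Therefore $v(d(S))=\dim V_0\cdot v(\det B_\sigma)=v(2^{(k-1)/2})$.

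Finally consider $u=-ST\in\SL_2(\Z)$, which has order $3$ and acts on $W$ as $ST$ does. Write $V=V^u\oplus V_u$ and $\sigma=\sigma^u\oplus\sigma_u$ for the decompositions into invariants and their complements. In $\SL_2(\F_p)$ the element $u$ is inverted by an element with square $-1$. The two elements generate an action on $\sigma_u$ of the quaternion algebra $(-3,-1)$, which ramifies only at $3$ and $\infty$. In particular $\dim\sigma_u=2a$ is even. By Lemma~\ref{local}, $v(\det\sigma_u)=a\,v(3)$.

If $3$ is inert in $K$ then $p\equiv1\bmod3$. In that case $u$ is conjugate to a diagonal matrix, which fixes $\delta$ and permutes the other coordinates of $\sigma_\C$ in cycles of length $3$. So $a=(p-1)/6$ is odd. Thus in all cases
\begin{equation}\label{sigmau}
v(\det\sigma_u)=v(3).
\end{equation}

On $V^u\otimes\sigma_u$ and on $V_u\otimes\sigma^u$ the Wall form is a tensor product of two forms of even dimension, so it has square determinant. Put $J=u-u^{-1}$, so that $J^2=-3$ on $V_u$ and on $\sigma_u$. The space $V_u$ is an orthogonal sum of $\lfloor k/3\rfloor$ planes $P$, each with a basis $x,Jx$ such that $\beta=\langle x,Jx\rangle\neq0$.

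The part of $W_u$ in $P\otimes\sigma_u$ is the $(-3)$-eigenspace of $J\otimes J$. We identify it with $\sigma_u$ by $\phi\mapsto3x\otimes\phi-Jx\otimes J\phi$. Then $B$ becomes $-6\beta\,B_\sigma(\phi,J\phi')$, with determinant $(6\beta)^{2a}3^a\det\sigma_u$. The determinant of $1-u$ on this space is $3^a$. So each plane contributes $v(\det\sigma_u)$, and (\ref{sigmau}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
By Theorem~\ref{general} and Lemma~\ref{family}, the sum equals $((-1)^{kr}\mu,-p)$ with $\mu$ a positive rational number. Since $(k-1)!=(k-1)\,n!$, Propositions~\ref{CM} and \ref{terms} give $v(\mu)=v(c_k\Lambda)$ for every inert prime. So the class $(\mu\, c_k\Lambda,-p)$ is trivial at the inert primes. It is also trivial at the split primes and at infinity. By the product formula it is trivial at $p$ as well.
\end{proof}

\section{Other Levels}\label{other}

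We need a standard fact about the principal series. Let $\eta$ be a character of $\F_q^\times$ with $\eta^2\neq1$. Let $I(\eta)$ be the representation of $\SL_2(\F_q)$ induced from the character of the Borel subgroup with $\diag(a,a^{-1})\mapsto\eta(a)$. It is irreducible and self-dual, with character field $\Q(\eta)^+$. The class of the corresponding simple factor of the rational group algebra is
\begin{equation}\label{schur}
\big(\Q(\eta)/\Q(\eta)^+,\,\eta(-1)\big).
\end{equation}
Indeed, regard the natural model of $I(\eta)$ over $\Q(\eta)$ as a space over $\Q(\eta)^+$. Its commutant is generated by $\Q(\eta)$ and the conjugate-linear intertwining operator, whose square is $\eta(-1)q$. Moreover $q$ is the norm of the Jacobi sum $J(\eta,\eta)$.

\begin{proof}[Proof of Proposition~\ref{squarefree}]
Let $N$ be the level of $f$, let $\pi$ be its automorphic representation, and put $\tau=\pi^{K(N)}$. The restriction $\sigma$ of $\tau$ to $\SL_2(\Z/N)$ is irreducible and self-dual. It is the tensor product of the Steinberg representations at the primes with $\epsilon_p=1$ and of the $I(\epsilon_p)$ at the other primes.

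Suppose a twist $\pi\otimes\xi$ contains $\tau$. Then $\xi$ has conductor dividing $N$ and $\tau\otimes\xi\cong\tau$, so $\xi=1$ by Schur's lemma. By (\ref{frob}), $m(f,\sigma)=1$. An automorphism of $\C$ fixing $F$ takes $f$ to a twist, so it fixes the character of $\sigma$. Hence this character has values in $F$.

Let $A$ be the simple factor of $F[\SL_2(\Z/N)]$ belonging to $\sigma$. For a finite place $v$ of $F$, the $\sigma$-isotypic part of $\HH_f\otimes_FF_v$ has dimension $2\dim\sigma$, by Lemma~\ref{balance}. By Lemma~\ref{action} it is a module over $A\otimes_F D_v$, a central simple algebra of degree $2\dim\sigma$. So this algebra is split. The Steinberg representation is rational, and (\ref{schur}) gives the formula at $v$. At a real place both sides ramify exactly when $\epsilon(-1)=(-1)^k$ equals $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{every}]
Choose a prime $p>3$ with $p\equiv3\bmod4$ such that $\ell$ is inert in $K=\Q(\sqrt{-p})$. Let $q$ be any of the infinitely many primes $q\equiv1\bmod\ell$ that are inert in $K$. Let $\eta$ be a character of $\F_q^\times$ of order $\ell$. Put $L^+=\Q(\eta)^+$ and $L=KL^+$. The place $\lambda$ of $L^+$ above $\ell$ has residue field $\F_\ell$, so it is inert in $L$.

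By (\ref{schur}), $I(\eta)$ has a model $\sigma_q$ over $L^+$. It carries a totally positive invariant symmetric form. Let $\sigma_p$ be the representation of Section~\ref{Lvalues}. We apply Theorem~\ref{general} to $\sigma=\sigma_p\otimes\sigma_q$ over $L$.

No CM form occurs. Indeed, by (\ref{frob}) a form occurring in $H$ has a twist that is unramified outside $pq$. Its local component at $q$ is a principal series whose two characters have a ratio of order $\ell$ on $\Z_q^\times$. Such a representation is not isomorphic to its twist by any non-trivial character. So $q$ would split in the CM field. That field would then be ramified only at $p$, hence equal to $K$, a contradiction. Thus $\Delta=1$.

We next compute $\det\sigma_q$ (compare \cite{BN}). If $g$ is an isometry of a symmetric form $b$ and $g-g^{-1}$ is invertible, then $b(x,(g-g^{-1})y)$ is symplectic. Hence $\det b=\det(g-g^{-1})$ up to squares. The $T$-invariants of $\sigma_q$ form a plane, on which a generator of the diagonal torus has eigenvalues $\zeta_\ell^{\pm1}$ for a primitive $\ell$-th root of unity $\zeta_\ell$. On the orthogonal complement $T$ has each primitive $q$-th root of unity once as an eigenvalue. So up to sign and squares
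\begin{equation*}
\det\sigma_q=q\,(\zeta_\ell-\zeta_\ell^{-1})^2,
\end{equation*}
which has valuation $1$ at $\lambda$.

The dimensions of $V$ and $\sigma_p$ are odd and that of $\sigma_q$ is even. Hence $\det B$ has odd valuation at $\lambda$. The eigenvalues of $T$ on $W$ have order $p$ or $pq$, so $1-T^{-1}$ has determinant a unit at $\lambda$. Thus $d(T^{-1})$ has odd valuation, while $d(S)$ and $d(ST)$ have even valuation by Lemma~\ref{elliptic}.

The right side of (\ref{mass}) therefore ramifies at $\lambda$, and so some $X_f$ on the left ramifies above $\ell$. We may take $f$ to have level dividing $p^2q^2$. Every twist of $f$ is ramified at $q$, so different primes $q$ give forms that are not twists of each other.
\end{proof}

\section{Tables for Class Number One}

Suppose $h=1$ and put $z_0=(1+\sqrt{-p})/2$. Let $E_2^*(z)=E_2(z)-3/\pi y$, and let $\partial$ be the Maass--Shimura operator. In this section $\zeta$ is the Riemann zeta function, $\eta$ is the Dedekind function, and modular forms are evaluated at $z_0$. Writing the $L$-values as lattice sums gives
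\begin{equation*}
L(\psi^2,k)=\frac{(2\pi\sqrt p)^{k-2}}{(k-1)!}\,\zeta(2)\,|\partial^{k-2}E_2^*|,
\qquad L(\psi,k-1)=\zeta(k-1)\,E_{k-1}\quad(k\text{ odd}),
\end{equation*}
where $E_2$ is replaced by $E_2^*$ when $k=3$. The derivatives are given by Ramanujan's differential equations. Put
\begin{equation*}
a=\sqrt p\,E_2^*/|\eta|^4,\qquad\gamma=|j|^{1/3}=E_4/|\eta|^8 .
\end{equation*}
These are classical integers, which can be read off from the table in \cite[Appendix I]{Masser}.

For $k=3$ we get $c_3\Lambda=6(E_4/E_2^{*2}-1)=6(p\gamma/a^2-1)$. For $k=2$ the form $\theta_\psi$ belongs to Gross's curve $A(p)$, of discriminant $-p^3$ \cite{Gross}. Its modular symbols lie in $K\Omega$, where $|\Omega|^2=4\pi^2|\eta|^4/\sqrt p$. So $t\,|L(\psi\xi,1)|^2$ is $|\Omega|^2$ times a norm from $K$, and $\Lambda=a/24$ up to a norm.

The columns headed Ramification list the places that ramify in $\sum\Cor[X_f]$. The number $r$ is obtained from $2r+h=\dim W_S+\dim W_{ST}+\dim W_T-2\dim W$.

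\begin{table}[ht]
\caption{The total Brauer class in weights $2$ and $3$}
\begin{tabular}{rrr|rcc|rcc}
\toprule
&&&\multicolumn{3}{c|}{weight $2$, level $p^2$}&\multicolumn{3}{c}{weight $3$, level $p$}\\
$p$&$a$&$\gamma$&$r$&$a/24$&Ramification&$r$&$c_3\Lambda$&Ramification\\
\midrule
7&3&15&0&$1/8$&none&0&$64$&none\\
11&8&32&0&$1/3$&none&0&$27$&none\\
19&24&96&0&$1$&none&1&$13$&$13,\infty$\\
43&144&960&1&$6$&$2,3$&3&$107/18$&$2,\infty$\\
67&456&5280&2&$19$&none&5&$7^2\cdot31/19^2$&$31,\infty$\\
163&8688&640320&6&$2\cdot181$&$2,181$&13&$150473/(2\cdot181^2)$&$2,\infty$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Two examples in higher weight}
\begin{tabular}{rrrcc}
\toprule
$p$&$k$&$r$&$c_k\Lambda$&Ramification\\
\midrule
11&5&1&$3^4\cdot5^3/(2\cdot11^2)$&$2,\infty$\\
7&7&1&$2^7\cdot3\cdot5\cdot17/7^2$&$3,5,17,\infty$\\
\bottomrule
\end{tabular}
\end{table}

When $r=0$ the class has to be trivial, and it is. When $r=1$ we have $F=\Q$, and the entry is the class of $X_f$ itself. The entries for $(p,k)=(19,3)$ and $(11,5)$ agree with the forms $19B^3_{[9]}$ and $11B^5_{[5]}$ in the tables of \cite{GGQ}, which were computed from Fourier coefficients. The entry for $(43,2)$ gives a modular abelian surface of level $43^2$ with multiplication by the quaternion algebra of discriminant $6$.

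Proposition~\ref{squarefree} explains other good primes in the tables of \cite{GGQ}. For example, for the forms $95A_{[1,3]}$ and $95B_{[1,3]}$ it gives the class $(-1,-1)+(-3,-1)$, which ramifies at $2$ and $3$.

\end{document}
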